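\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\gr}{gr}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\tw}{\mathrm{tw}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ot}{\otimes}
\newcommand{\ta}{\Upsilon}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fy}{\mathfrak{i}}
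\newcommand{\ft}{\mathfrak{t}}
\newcommand{\dd}{\mathsf{d}}

\title{Higher converters and formality for skew group algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Shepler and Witherspoon used quantum differentiation to convert Koszul cochains of a skew group algebra $S(V)\#G$ into bar cochains. We study when their converter can be corrected by higher homotopies so as to respect the cup product or the Gerstenhaber bracket. If $G\subset\GL(V)$ is abelian, or if all its determinants are $\pm1$, each correction exists exactly when no nonidentity element of $G$ contributes to Hochschild cohomology. In particular, Kontsevich formality fails for every nontrivial finite subgroup of $\SL(V)$. We show by example that this criterion is false for general $G$. We also disprove the formality conjecture of Halbout and Tang for smooth orbifolds.
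\end{abstract}

\section{Introduction}

Let $V$ be a finite dimensional complex vector space and $G$ a finite subgroup of $\GL(V)$. The Hochschild cohomology of $A=S(V)\#G$ is computed from the Koszul resolution, but its cup product and Gerstenhaber bracket are defined on the bar resolution. Shepler and Witherspoon~\cite{SW1} joined the two by an explicit map $\ta$, built from quantum partial derivatives. Their main theorem says that this \emph{converter} is a cochain map inducing the canonical isomorphism on cohomology. Halbout and Tang~\cite{HT} gave a related map for real orbifolds. The cup product and bracket on cohomology were subsequently described in \cite{SW2,SW3} and by Negron and Witherspoon~\cite{NW}.

Deformation theory needs more than these binary operations. For $G=1$, Kontsevich~\cite{K} showed that the converter is the linear term of an $L_\infty$-morphism, so that the Hochschild complex is formal. The strongest form of the theorem of~\cite{SW1} would say the same for all $G$, both for the bracket and for the cup product. Halbout and Tang conjectured Lie formality for $C^\infty(M)\rtimes G$ \cite[Conjecture 1.2]{HT}. Halbout, Oudom, and Tang~\cite{HOT} quantized constant and linear Poisson structures on $S(V)\#G$ and took this as evidence for formality in the polynomial case. They also observed that the center of $A$ can deform nontrivially. Negron and Schedler~\cite{NS} proved that a sheaf version of formality for the cup product fails for projective Calabi--Yau quotients by nonfree actions, and they raised the corresponding question for the Lie structure. Their obstruction is a difference between the global cohomology ring and its associated graded ring, and these rings agree in the affine case.

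In this paper, we decide the question for every $G$ which is abelian or has determinants $\pm1$. This covers all real, symplectic, and special linear actions. For these groups, \emph{the converter extends to an $A_\infty$-morphism if and only if it extends to an $L_\infty$-morphism, if and only if no element $g\neq1$ contributes to $\HH^\bullet(A)$} (Theorem~\ref{main}). Sufficiency of the last condition follows quickly from Kontsevich's theorem; the new content is necessity. The same statement for all finite groups is false: we give a group with twisted cohomology for which both extensions exist. We also determine when the $A_\infty$-extension exists for every group whose twisted cohomology is supported at the origin. We do not obtain a classification for all the remaining groups. Lastly, we show that the Halbout--Tang conjecture fails for the two-torus with the action of $\pm1$.

The obstruction is the following. Classes of lowest degree attached to $g$ and $g^{-1}$ have zero bracket, but their bracket is nonzero in cohomology \emph{with supports} in the fixed locus. Formality would spread this bracket into a semi-invariant function on the critical loci of invariant polynomials, and no such function exists. The analogous product is akin to the one Shklyarov~\cite{Sh} found between twisted sectors of Landau--Ginzburg orbifolds. Our use of vector fields to force locality follows a familiar pattern from Gelfand--Fuks cohomology.

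Section~\ref{prelim} recalls the converter and sets up cohomology with supports. In Section~\ref{supports} we compute the product and bracket just mentioned. Section~\ref{critical} states a vanishing theorem for critical loci, proved in the appendix, and Section~\ref{limits} deduces the classification. Section~\ref{formal} gives the formal examples, and Section~\ref{smooth} treats the smooth conjecture.

We work over $\CC$ except in Section~\ref{smooth}, where the field is $\RR$. Group actions are faithful throughout.

\section{Preliminary material}\label{prelim}

In this section, we fix notation and replace the bar complex by a subcomplex that can be localized.

Put $n=\dim V$, $S=S(V)$, $R=S^G$, and $M=\Spec S=V^*$. Let $T^p=S\ot\bigwedge^pV^*$ be the space of $p$-vector fields and $T=\bigoplus_pT^p$. Given a basis $v_i$ of $V$, write $\theta_i=\partial/\partial v_i$ and $E=\sum v_i\theta_i$. The \emph{weight} grading puts $V$ in weight $1$ and $V^*$ in weight $-1$.

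For $g\in G$, let $Z(g)$ be its centralizer, $M^g$ its fixed space, and $G_g$ the subgroup fixing $M^g$ (equivalently $V^g$) pointwise. Let $c$ be the codimension of $M^g$. We use an eigenbasis of $g$ whose eigenvalues $\epsilon_i$ differ from $1$ exactly for $i\le c$, and set $\theta_g=\theta_1\cdots\theta_c$.

\subsection*{Cohomology and the converter}
Let $C$ be the complex of normalized $G$-invariant cochains $S^{\ot p}\to A$. These extend to the Hochschild cochains of $A$ relative to $\CC G$. Thus $C$ is a quasi-isomorphic subcomplex of the Hochschild complex of $A$, closed under the cup product and the brace operations~\cite{GV}. It is a dg algebra, and a dg Lie algebra after shifting degrees by one. Unless stated otherwise, degrees are unshifted.

The Koszul cochains form the dg algebra
\[
K={\textstyle\bigwedge}V^*\ot A=\bigoplus_{g\in G}K_g,\qquad K_g=T\bar g,
\]
whose differential on $K_g$ is multiplication by $\sum(1-\epsilon_i)v_i\theta_i$. Restriction to the Koszul resolution is an $R$-linear quasi-isomorphism of dg algebras $\Phi^*:C\to K^G$. By \cite{F,GK}, the cohomology of $K_g$ is represented by $H_g=S(V^g)\ot\bigwedge(V^g)^*\,\theta_g\bar g$. Hence
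\[
\HH:=\HH^\bullet(A)=T^G\oplus\HH_\tw,\qquad \HH_\tw=\Bigl(\bigoplus_{g\ne1}H_g\Bigr)^G .
\]
The \emph{twisted part} $\HH_\tw$ is the $R$-torsion submodule, so it is an ideal.

\begin{defn}
An element $g\ne1$ is \emph{visible} if $Z(g)\cap G_g\subset\SL(V)$.
\end{defn}

The group $Z(g)\cap G_g$ acts on $H_g$ by $\det^{-1}$, and every character of $Z(g)/(Z(g)\cap G_g)$ occurs in $S(V^g)$. So $g\ne 1$ contributes to $\HH$ exactly when it is visible, and it then contributes in degree $c\ge2$.

We use two results of Negron and Witherspoon \cite[Theorem 5.2.3 and its corollaries]{NW}.
\begin{itemize}
\item[(N1)] The bracket of an invariant vector field with a class is found by taking the Schouten bracket with each $g$-component and projecting to $H_g$. The projection restricts coefficients to $M^g$ and discards terms not divisible by $\theta_g$.
\item[(N2)] The grading of $\HH$ which places $H_g$ in degree $\operatorname{codim}M^g$ is additive for both the cup product and the bracket.
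\end{itemize}

The converter of~\cite{SW1} is the cochain map on $K$ given for $j_1<\dots<j_p$ by
\[
\ta(f\theta_{j_1}\cdots\theta_{j_p}\bar g)(f_1,\dots,f_p)=\Bigl(\prod_k{}^{s_1\cdots s_{j_k-1}}(\partial_{j_k}f_k)\Bigr)f\bar g .
\]
Here $s_i$ multiplies $v_i$ by $\epsilon_i$ and fixes the other basis vectors, and $\partial_i$ is the $\epsilon_i$-quantum derivative. We restrict $\ta$ to $\HH\subset K^G$ and average over $G$. The resulting map $\ta:\HH\to C$ chooses a cocycle in each class.

\begin{defn}
The converter \emph{extends for the cup product} if it is the linear term of an $A_\infty$-morphism from the graded algebra $\HH$ to $C$. It \emph{extends for the bracket} if it is the linear term of an $L_\infty$-morphism from the graded Lie algebra $\HH$ to $C$.
\end{defn}

By homotopy transfer, these conditions mean that $C$ is formal as a dg algebra or as a dg Lie algebra, respectively. In that case any linear choice of representing cocycles, in any model of $C$, is the linear term of such a morphism.

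\subsection*{Cochains with supports}
Let $R_0\subset R$ be generated by a homogeneous system of parameters, so that $S=R_0\ot L$ as an $R_0$-module with $\dim L<\infty$. Let $D\subset C$ consist of the cochains that are differential operators of $R_0$-modules in each argument. This subcomplex is graded by weight and is closed under cup products and braces. The next lemma is a variant of Yekutieli's comparison theorem~\cite{Y}.

\begin{lemma}
The inclusion $D\subset C$ is a quasi-isomorphism.
\end{lemma}

\begin{proof}
Normalization does not affect cohomology and taking invariants is exact, so we ignore both. Let $B_p=S^{\ot(p+2)}$ be the bar resolution and $I_p=\ker(R_0^{\ot(p+2)}\to R_0)$. For an $I_0$-power torsion $S^e$-module $N$, put
\[
D^p(N)=\varinjlim_k\Hom_{S^e}(B_p/I_p^kB_p,N).
\]
For $N=A$ these are the differential cochains. We have $B_p=S^e[u]\ot L^{\ot p}$ and $I_p=(I_0,u)$, where the $np$ variables $u$ are the differences between the parameters in the inner factors and in the first factor. So $D^p(N)$ is naturally a direct sum of copies of $N$, and is exact in $N$.

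The contraction $b\mapsto1\ot b$ of the bar resolution preserves the $I_\bullet$-adic filtration. Hence each $B_\bullet/I_\bullet^kB_\bullet$ resolves $S$, and $D^\bullet(N)\to\Hom_{S^e}(B_\bullet,N)$ is a quasi-isomorphism when $N$ is injective. Since $S^e$ is noetherian, every torsion module embeds in a torsion injective one. Dimension shifting finishes the proof.
\end{proof}

Differential operators extend uniquely to localizations, so $D_f$ has the same operations as $D$ for $f\in R_0$. Let $Y\subset M$ be the zero set of some homogeneous elements of $R_0$ of positive degree. These elements give a finite affine cover of $U=M\setminus Y$. Let $D_U$ be the Thom--Whitney totalization~\cite{HS} of the \v Cech diagram of $D$, and put
\[
D_Y=\{(a,\gamma)\in D\times D_U[t,dt]:\ \gamma(0)=0,\ \gamma(1)=a|_U\}.
\]
These are naturally quasi-isomorphic to the \v Cech complex and to the homotopy fiber of $D\to D_U$. They are formed by tensoring with commutative dg algebras and taking limits. So they inherit cup products and braces, also with arguments from $D$, and the Gerstenhaber identities hold on cohomology. We use the same subscripts for $K$, $T$, and $\HH$.

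Write $D=D_1\oplus D_\tw$, according as values lie in $S$ or in $\bigoplus_{g\neq1}S\bar g$. This is a splitting of $D_1$-modules for both operations. The Hochschild--Kostant--Rosenberg map $T^G\to D_1$ is a quasi-isomorphism, right inverse to $\Phi^*$. It commutes strictly with brackets by invariant functions and vector fields. If $Y$ contains $M^h$ for every visible $h$, then $(D_\tw)_U$ is acyclic, and
\begin{equation}\label{decomp}
H(D_U)=\bigoplus_{p,q}H^q(U,T^p)^G,\qquad
H(D_Y)=\HH_\tw\oplus\bigoplus_{p,q}H^q_Y(M,T^p)^G .
\end{equation}

\section{Products and brackets with supports}\label{supports}

In this section, we assume that
\begin{equation}\label{star}
\text{some visible $g$ satisfies $\det(a)^2=1$ for all $a\in G_g$.}
\end{equation}
Enlarging $M^g$ shrinks $G_g$, so we may take $M^g$ maximal among the fixed spaces of all visible elements. Let $\eta$ be the generic point of $M^g$, and let $G'$ be the setwise stabilizer of $M^g$.

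Let $Y'$ be the union of the fixed spaces of visible elements that are not contained in $GM^g$. By maximality, $M^g\not\subset Y'$. If $Y'$ is nonempty, choose the first parameter of $R_0$ to vanish on $Y'$ but not on $M^g$. With $\pi:M\to\Spec R_0$ the finite projection, set
\[
Y=\pi^{-1}\pi(GM^g\cup Y').
\]
Then (\ref{decomp}) holds, and $M^g$ is an irreducible component of $Y$.

\begin{prop}\label{nonzero}
There are classes $\xi,\xi'\in\HH^c$, supported on the conjugacy classes of $g$ and $g^{-1}$, of weights $w,w'$ with $w,w',w+w'\ne0$, such that for every lift $\hat\xi\in H(D_Y)$ of $\xi$:
\begin{enumerate}
\item the component of $\hat\xi\cup\xi'$ in $H^c_Y(M,T^c)$ is nonzero at $\eta$;
\item the component of $[\hat\xi,\xi']$ in $H^c_Y(M,T^{c-1})$ is nonzero at $\eta$.
\end{enumerate}
\end{prop}

\begin{proof}
Two lifts differ by an untwisted class, whose product and bracket with $\xi'$ are twisted. We may therefore take $\hat\xi$ in the summand $\HH_\tw$ of (\ref{decomp}).

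For $a\in G'$, let $\psi(a)$ be its determinant on $(1-g)V$. Since $g$ is visible, there is a nonzero homogeneous $\phi\in S(V^g)$ with ${}^a\phi=\psi(a)\phi$ for $a\in Z(g)$. For a homogeneous $z\in S(V^g)^{Z(g)}$, to be chosen, put
\[
\xi=\sum_{a\in G/Z(g)}{}^a(\phi\,\theta_g\bar g),\qquad
\xi'=\sum_{a\in G/Z(g)}{}^a(z\phi\,\theta_g\bar g^{-1}).
\]
If $V^g=0$, both weights are $-c$. Otherwise we take $\deg\phi>c$, so that both are positive.

We compute (1) in $K$. Local cohomology along $M^g$ is computed by the extended \v Cech complex of $v_1,\dots,v_c$, with odd generators $\tau_i$ and differential $\sum\tau_i$. There the class of $\theta_g\bar g$ lifts to the cocycle
\[
\prod_{i=1}^c\Bigl(\theta_i+\frac{\tau_i}{(1-\epsilon_i)v_i}\Bigr)\bar g .
\]
Right multiplication by $\theta_g\bar g^{-1}$ kills every term containing some $\theta_i$. What remains is a nonzero constant times
\[
\delta=\Bigl[\frac{\theta_1\cdots\theta_c}{v_1\cdots v_c}\Bigr]\in H^c_{M^g}(M,T^c).
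\]
The annihilator of $\delta$ is the ideal of $M^g$, and $a\in G'$ multiplies $\delta$ by $\psi(a)^{-2}$. Conjugates by $a\notin G'$ are supported away from $\eta$. So at $\eta$ the component in (1) is a nonzero constant times
\[
\sum_{a\in G'/Z(g)}\psi(a)^{-2}\;{}^a(\phi^2)\;{}^az\;\delta .
\]
By (\ref{star}), the summand depends only on the coset $aG_gZ(g)$. Distinct cosets define distinct homomorphisms $z\mapsto{}^az$ on $S(V^g)^{Z(g)}$. By Dedekind's independence theorem, some homogeneous $z$ makes the sum nonzero. This proves (1).

Choose a $G'$-invariant $u\in S$ that is nonzero at $\eta$ and vanishes to second order on the other translates of $M^g$. Let
\[
X_0=\sum_{a\in G/G'}{}^a\Bigl(u\sum_{i\le c}v_i\theta_i\Bigr).
\]
This invariant vector field vanishes along $GM^g$. Its divergence $\zeta\in R$ equals $cu$ on $M^g$. Thus $X_0\cup\xi=0$, and so $X_0\cup\hat\xi=0$. By (N1), $[X_0,\xi']=-\zeta\xi'$. The Leibniz rule gives
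\[
0=[X_0\cup\hat\xi,\xi']=X_0\cup[\hat\xi,\xi']\pm\zeta\,\hat\xi\cup\xi' .
\]
Since $\zeta$ is a unit at $\eta$, taking components in $H^c_Y(M,T^c)$ shows that (1) implies (2).
\end{proof}

\section{Functions on critical loci}\label{critical}

We keep the set $Y$ of the last section, and let $\fy\subset R$ be its ideal. Fix $N\geq1$, and let $\cP\subset R$ be spanned by the homogeneous invariants of degree at least $N$. Put
\[
\ft=\{hE:\ h\in\CC+\fy\},\qquad \chi(hE)=h(0).
\]

Let $B$ be any of $D$, $D_U$, $T$, $T_U$. Write $B[\cP]$ for the space of polynomial maps $\phi:\cP\to B$. A map that is homogeneous of degree $k$, that is, a linear map on $\Sym^k\cP$, and has values in $B^p$, is given degree $p+2k$. For $X\in\ft$, define
\[
(\dd\phi)(W)=d\bigl(\phi(W)\bigr)+[W,\phi(W)],\qquad
(L_X\phi)(W)=[X,\phi(W)]-\phi'_W(XW),
\]
where $\phi'_W$ is the derivative of $\phi$ at $W$. Then $\dd$ is a differential commuting with $L_X$. With the pointwise bracket, $D[\cP]$ and $D_U[\cP]$ are dg Lie algebras on which $L_X$ acts by derivations.

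The complex $T[\cP]$ is the Koszul complex of the partial derivatives of a variable polynomial $W\in\cP$. It is the direct sum of subcomplexes $\cK_m$, where $\cK_m$ consists of the maps of degree $m-p$ with values in $T^p$, for $0\le p\le m$. Note that $\cK_m$ lies in degrees at most $2m$. Likewise $T_U[\cP]=\bigoplus_m\cK_{m,U}$.

\begin{thm}\label{vanishing}
\begin{enumerate}
\item The complex $\cK_{m,U}$ has no cohomology in degrees less than $2m$.
\item Let $\lambda$ be an integer with $0<|\lambda|<N$. If $F\in H^{2m}(\cK_{m,U})$ satisfies $L_XF=\lambda\chi(X)F$ for all $X\in\ft$, then $F=0$.
\end{enumerate}
\end{thm}

The proof is independent of the rest of the argument and is given in the appendix.

\section{Limits of the converter map}\label{limits}

We now combine the last two sections.

\begin{thm}\label{obstruction}
If (\ref{star}) holds, the converter extends neither for the cup product nor for the bracket.
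\end{thm}

\begin{proof}
Take $\xi,\xi'$ as in Proposition~\ref{nonzero}. By (N2), their product and bracket are supported on group elements of codimension $2c$. Such classes have degree at least $2c$, so $[\xi,\xi']=0$. Likewise $[R,\xi]=[R,\xi']=0$. Also $\xi\cup\xi'$ is killed by some $r\in R$ which is nonzero at $\eta$.

\smallskip
\emph{The cup product.} Let $B$ be $K^G$ or $\HH$. In the derived category of right dg $B$-modules, $B_Y\to B$ is the universal map to $B$ from a module with $\fy$-power torsion cohomology. This is the usual \v Cech description of the torsion functor (cf.~\cite{DG}).

If $K^G$ is formal, the two derived categories are equivalent by a functor that matches the free modules and preserves cohomology as an $\HH$-module. We get an isomorphism of right $\HH$-modules $H(\HH_Y)\cong H(K^G_Y)$, compatible with the maps to $\HH$. The torsion ideal $\HH_\tw$ is a submodule of $H(\HH_Y)$. Hence $\xi$ has a lift $\hat\xi\in H(K^G_Y)\cong H(D_Y)$ with $r\,\hat\xi\cup\xi'=0$. This contradicts Proposition~\ref{nonzero}(1).

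\smallskip
\emph{The bracket.} Suppose that $\cF:\HH\to D$ is an $L_\infty$-morphism inducing the identity on cohomology. We may assume that $\cF_1$ sends invariant functions and vector fields to themselves. Choose $N>|w|+|w'|$. For $X\in\ft$, the Leibniz rule gives
\[
[X,\xi]=w\chi(X)\xi,\qquad [X,\xi']=w'\chi(X)\xi' .
\]
For $W\in\cP$, consider the twisted components
\[
\cF^W(a_1,\dots,a_j)=\sum_{k\ge0}\frac1{k!}\,\cF_{k+j}(W,\dots,W,a_1,\dots,a_j).
\]
The map $\cF_k$ lowers the total degree by $2k-2$, so these sums are finite and define elements of $D[\cP]$. For the same reason, $\cF_k(W,\dots,W)=0$ for $k\geq2$, and $\cF^W(X)=X$.

Let $\tilde\xi=\cF^W(\xi)$ and $\tilde\xi'=\cF^W(\xi')$. Let $\beta,\xi_X,\xi'_X,\beta_X$ be the values of $\cF^W$ on $(\xi,\xi')$, $(X,\xi)$, $(X,\xi')$, $(X,\xi,\xi')$, each taken with a suitable sign. Write $\chi=\chi(X)$. The $L_\infty$ identities on these arguments read
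\begin{gather}
\dd\tilde\xi=\dd\tilde\xi'=0,\qquad \dd\beta=[\tilde\xi,\tilde\xi'],\label{r1}\\
(L_X-w\chi)\tilde\xi=\dd\xi_X,\qquad (L_X-w'\chi)\tilde\xi'=\dd\xi'_X,\label{r2}\\
(L_X-(w+w')\chi)\beta=[\xi_X,\tilde\xi']+(-1)^{c-1}[\tilde\xi,\xi'_X]+\dd\beta_X .\label{r3}
\end{gather}
The derivative term of $L_X$ comes from the terms containing $[X,W]$.

Now restrict to $U$. Filtering by degree in $W$ shows that $T^G[\cP]\to D_1[\cP]$ and $T^G_U[\cP]\to D_U[\cP]$ are quasi-isomorphisms, and that $(D_\tw)_U[\cP]$ is acyclic. The class of $\tilde\xi|_U$ therefore comes from $T[\cP]$, and has components only in those $H^c(\cK_{m,U})$ with $c\le2m$. They all vanish by (\ref{r2}) and Theorem~\ref{vanishing}. So $\tilde\xi=\dd\sigma$ for some $\sigma\in D_U[\cP]$. In the same way, $\tilde\xi'$ is exact on $U$.

By (\ref{r1}), $F=\beta-[\sigma,\tilde\xi']$ is a cocycle of degree $2c-2$ in $D_U[\cP]$. By (\ref{r2}) and (\ref{r3}),
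\[
(L_X-(w+w')\chi)F=\bigl[\xi_X-(L_X-w\chi)\sigma,\ \tilde\xi'\bigr]
+\dd\bigl(\beta_X+(-1)^{c-1}[\sigma,\xi'_X]\bigr).
\]
The first entry of the bracket is a cocycle and the second is exact, so the right side is exact. By Theorem~\ref{vanishing}(2), the component of $F$ in $H^{2c-2}(\cK_{c-1,U})$ is zero. Setting $W=0$, we find that $F(0)$ has zero component in $H^{c-1}(U,T^{c-1})$.

The pair $(\tilde\xi(0),\sigma(0))$ is a cocycle in the homotopy fiber of $D\to D_U$, and defines a lift $\hat\xi$ of $\xi$. Its bracket with $\xi'$ is represented by
\[
\bigl(d\beta(0),\ [\sigma(0),\tilde\xi'(0)]\bigr),
\]
which is cohomologous to $(0,-F(0))$. Thus $[\hat\xi,\xi']$ is, up to sign, the image of $F(0)$ under the connecting map. Its component in $H^c_Y(M,T^{c-1})$ is then zero, contradicting Proposition~\ref{nonzero}(2).
\end{proof}

\begin{thm}\label{main}
Suppose that $G$ is abelian, or that $\det(a)=\pm1$ for all $a\in G$. The following are equivalent:
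\begin{enumerate}
\item the converter extends for the cup product;
\item the converter extends for the bracket;
\item $G$ has no visible element, that is, $\HH^\bullet(S(V)\#G)=T^G$.
\end{enumerate}
\end{thm}

\begin{proof}
Assume (3). Then $T^G=K_1^G\subset K^G$ is a quasi-isomorphic subalgebra with zero differential, which gives (1). Kontsevich's $L_\infty$-quasi-isomorphism is $\GL(V)$-equivariant \cite[\S7]{K}, so it restricts to $T^G\to D_1$. This gives (2).

Conversely, under either hypothesis any visible element satisfies (\ref{star}). Indeed, in the abelian case $G_g=Z(g)\cap G_g\subset\SL(V)$. Now apply Theorem~\ref{obstruction}.
\end{proof}

\begin{cor}
For either structure, the Hochschild complex of $S(V)\#G$ is
\begin{enumerate}
\item formal only for $G=1$, if $G\subset\SL(V)$;
\item formal exactly when $G$ is abelian, if $G$ is a finite Coxeter group in its reflection representation.
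\end{enumerate}
\end{cor}

\begin{proof}
In (1), every $g\neq1$ is visible. In (2), suppose that simple reflections $s,t$ do not commute. For $g=st$ the group $G_g=\langle s,t\rangle$ is dihedral, and the centralizer of $g$ in it consists of rotations. So $g$ is visible. If instead all simple reflections commute, then $Z(g)\cap G_g$ contains a reflection for every $g\ne1$.
\end{proof}

\section{Formality in the presence of twisted classes}\label{formal}

In this section, we show that the hypothesis of Theorem~\ref{main} cannot be omitted.

\begin{thm}\label{isolated}
Suppose that $G$ has visible elements and that all of them satisfy $V^g=0$.
\begin{enumerate}
\item The converter extends for the cup product if and only if the character $\det^2$ of $G$ is nontrivial.
\item The converter extends for the bracket if the following three conditions hold: $n\ge4$; the invariants in the spaces $\Sym^aV\ot\bigwedge^pV^*$ with $a+p\le3$ are spanned by $1$ and $E$; and $\det^2$ does not occur in $\bigwedge^aV\ot\Sym^bV^*$ for $a+b\le2$.
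\end{enumerate}
\end{thm}

\begin{proof}
Take $Y=\{0\}$, and let $\nu$ be the weight plus twice the degree. Then $\HH_\tw$ has $\nu=n\geq2$. The space $\Sym^aV\ot\bigwedge^pV^*$ has $\nu=a+p$. As $V^G=0$, the part of $T^G$ with $\nu<2$ is $\CC1$. The other summand of $H(D_Y)$ in (\ref{decomp}) is $H^n_Y(M,T)^G$. It has $\nu\le2n$, and its part with $\nu=2n-r$ is
\begin{equation}\label{piece}
\bigoplus_{a+b=r}\Bigl({\det}^{-2}\ot{\textstyle\bigwedge^aV}\ot\Sym^bV^*\Bigr)^G .
\end{equation}

(1) If $\det^2=1$, apply Theorem~\ref{obstruction}. Otherwise form the semidirect product dg algebra $\mathcal E=T^G\ltimes K^G_Y$. It maps to $K^G$ by adding the two components. Transfer its structure to cohomology by a contraction that preserves weights and the splittings into summands. We take the homotopy to be zero on $T^G$ and to satisfy the usual side conditions. The transferred operations $m_k$ with $k\ge3$ then vanish if all inputs lie in $T^G$, or if one input is $1$.

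Consider $m_k$, $k\geq2$, on inputs from $T^G\oplus\HH_\tw$, none constant and $j\geq1$ of them twisted. The output lies in $H(K^G_Y)$ and has
\[
\nu=4+\sum_i(\nu_i-2)\ \ge\ 4+j(n-2).
\]
If $j=1$, the output is twisted and has $\nu>n$, so it is zero. If $j\ge2$, then $\nu\ge2n$, and the output is zero because (\ref{piece}) vanishes for $r=0$. Hence $T^G\oplus\HH_\tw$ is an $A_\infty$-subalgebra with only a binary product. Its map to $K^G$ is a quasi-isomorphism.

(2) Let $\mathcal U:T^G\to D_1$ be Kontsevich's morphism. It preserves weights, and $\mathcal U_k$ vanishes for $k\ge2$ when an argument is a linear vector field \cite[\S7]{K}. A graph with at least two vertices, one of them isolated, has zero coefficient in $\mathcal U$, as its integrand is pulled back from a space of smaller dimension. So the values of $\mathcal U$ are normalized, and $\mathcal U_k$ also vanishes for $k\geq2$ when an argument is $1$.

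Let $\mathcal E=T^G\ltimes D_Y$ be the $L_\infty$-algebra with mixed brackets $[\mathcal U_k(a_1,\dots,a_k),b]$. It maps to $D$ through $D_1\ltimes D_Y$. Transfer its structure as in (1), and consider a tree with at least one twisted input. Since the homotopy is zero on $T^G$, each input from $T^G$ must be attached to a vertex that also has an input from $D_Y$. If this input from $T^G$ is $1$, the vertex vanishes. If it is $E$, the vertex is binary and acts by the weight. The side conditions then kill the tree, unless it is the bracket of $E$ with a twisted class.

All other inputs from $T^G$ have $\nu\ge4$. With $j\geq1$ twisted inputs, the output has
\[
\nu=6+\sum_i(\nu_i-4)\ \ge\ 6+j(n-4).
\]
For $j=1$ it vanishes as before. For $j\ge2$ we have $\nu\ge2n-2>n$, and it vanishes because (\ref{piece}) is zero for $r\le2$. So $T^G\oplus\HH_\tw$ is an $L_\infty$-subalgebra with only a binary bracket, and it maps quasi-isomorphically to $D$.
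\end{proof}

\begin{example}
Let $\Gamma\subset\GL_2(\CC)$ be the Shephard--Todd group number $4$, of order $24$. Its determinant has order $3$. Its visible elements are those of order $4$, and they fix no nonzero vector. So the converter for $\Gamma$ extends for the cup product, although $\HH_\tw\neq0$.

For an example covering both structures, let $\rho$ and $\omega$ be primitive $11$th and $5$th roots of unity. Let $\Gamma'\subset\GL_5(\CC)$ be generated by
\[
a=\operatorname{diag}(\rho,\rho^3,\rho^9,\rho^5,\rho^4),\qquad
b:\ e_1\mapsto e_2\mapsto\dots\mapsto e_5\mapsto\omega e_1 .
\]
This group has order $275$ and is irreducible. No nonidentity element has eigenvalue $1$, since $(a^ib^j)^5=\omega^j$ when $5\nmid j$. The centralizer of $a$ is $\langle a,\omega\rangle\subset\SL_5(\CC)$.

Let $G=\Gamma\times\Gamma'$ act on $V=\CC^2\ot\CC^5$. If $\gamma\in\Gamma$ has order $4$, then $(\gamma,a)$ is visible. The two factors have coprime orders, so a nonidentity element with eigenvalue $1$ is $(s,1)$ for a reflection $s$. Its determinant is not $1$, so it is not visible.

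The group $G$ contains the scalar tenth roots of unity, which have determinant $1$. This reduces the last two conditions of Theorem~\ref{isolated}(2) to the modules $\CC$ and $V\ot V^*$. Their invariants are spanned by $1$ and $E$, as $V$ is irreducible. Restricted to $\Gamma$, they are sums of trivial and irreducible three-dimensional modules, while $\det^2$ is nontrivial on $\Gamma$. So the converter for $G$ extends for both structures, although $\HH_\tw\ne0$.
\end{example}

\section{Smooth orbifolds}\label{smooth}

Halbout and Tang conjectured that the continuous Hochschild complex of $C^\infty(M)\rtimes G$ is a formal dg Lie algebra, for any finite group acting on a compact manifold \cite[Conjecture 1.2]{HT}. For the group $\pm1$, an obstruction can be computed by hand in the smooth setting.

\begin{thm}
Let $G=\{1,g\}$ act on $\mathbb T=\RR^2/(2\pi\mathbb Z)^2$ with $g=-1$. The Hochschild dg Lie algebra of $A=C^\infty(\mathbb T)\rtimes G$ is not formal.
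\end{thm}

\begin{proof}
Let $s,t$ be the coordinates, $x=\sin s$, and $y=\sin t$. Let $\fm$ be the ideal of functions vanishing at the origin. We use the description of $\HH^\bullet(A)$ from \cite{NPPT}, recalled in \cite[\S2]{HT}. The spaces $\HH^0$ and $\HH^1$ consist of invariant functions and vector fields, and $\HH^3=0$. The origin contributes a class $\xi\in\HH^2$. It is killed by the invariant functions in $\fm$, and its cocycles $\mu$ satisfy $\mu(x,y)-\mu(y,x)\equiv\bar g$ modulo $\fm A$.

Put $X'=y\partial_t$ and $X=y^2X'$, so that $X(x^2)=0$. For $z\in\HH^0$ we have $y^2[z,\xi]=[z,y^2\xi]=0$, and so $[z,\xi]=0$. It follows that
\[
[X,\xi]=y^2[X',\xi]=[X',y^2\xi]-X'(y^2)\xi=0 .
\]
Suppose there is a formality morphism, and twist it by the Maurer--Cartan element $\hbar\xi$. We obtain a flat deformation $B$ of $A$ over $\RR[\hbar]/(\hbar^3)$ with first order class $\xi$. We also obtain central lifts $f,h$ of $x^2,y^2$, and an $\hbar$-linear derivation $\partial$ lifting $X$, with $\partial f=0$. Lift $\bar g$ to an involution, and lift $x,y$ to elements anticommuting with it. Changing $\partial$ by an inner derivation, we may assume $\partial\bar g=0$.

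Let $I\subset B$ be the preimage of $\fm A$. Since $[x,y]\in\hbar(\bar g+I)$, we have $\hbar\in I^2$. The algebra $\gr_IB$ is therefore generated by $\bar g,x,y$, with $\hbar$ central of degree $2$ and
\begin{equation}\label{sra}
[x,y]=\hbar\bar g .
\end{equation}
(This is the relation of a symplectic reflection algebra~\cite{EG}.) The monomials $\hbar^jx^ay^b\bar g^e$, with $e\in\{0,1\}$, span $\gr_IB$. We claim that they are linearly independent in degrees at most $4$.

By Hadamard's lemma, $x^6,y^6$ is a regular sequence on $A$. Hence $B/(f^3,h^3)$ is flat over $\RR[\hbar]/(\hbar^3)$. It is a product of four algebras, one for each fixed point. The factor $\bar B$ at the origin has the basis
\[
\hbar^jf^ih^lx^ay^b\bar g^e\qquad(0\le i,j,l\le2,\quad 0\le a,b,e\le1).
\]
Assign such an element the order $2(i+j+l)+a+b$. Modulo $\hbar$, we may rewrite $x^2,y^2,yx$ as $f,h,xy$, and the error terms never lower the order. By induction on the power of $\hbar$, the filtration by order is multiplicative. It therefore equals the $I$-adic filtration of $\bar B$. Counting basis elements of order at most $4$ proves the claim.

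Elements anticommuting with $\bar g$ lie in $I$. So $\partial x\in\hbar I$ and $\partial y\in y^3+\hbar I+I^4$. Also $\bar g,x,y$ generate $B$ modulo any power of $I$. Thus $\partial$ induces a derivation of degree $2$ on $\gr_IB$, of the form
\[
\partial x=\hbar(p_0+p_1\bar g),\qquad \partial y=y^3+\hbar(q_0+q_1\bar g),
\]
where $p_i,q_i$ are linear forms in $x,y$. Apply $\partial$ to (\ref{sra}), using $[x,y^3]=\hbar y^2\bar g$. Modulo $\hbar^2$ we get the polynomial identity $2p_1y=y^2+2xq_1$. So the coefficient of $y$ in $p_1$ is $1/2$.

The image of $f$ in degree $2$ differs from $x^2$ by an element of $\hbar\RR G$, which $\partial$ kills. Hence, in degree $4$,
\[
0=\partial(x^2)=\hbar(xp_0+p_0x)+\hbar[x,p_1]\bar g=\hbar(xp_0+p_0x)+\tfrac12\hbar^2 .
\]
Reduction modulo $\hbar^2$ gives $p_0=0$. Then $\hbar^2=0$, contrary to the claim.
\end{proof}

\section*{Appendix: Proof of Theorem~\ref{vanishing}}

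Let $U'$ be a set of the chosen affine cover of $U$, or an intersection of such sets. Call a polynomial map $\cP\to\mathcal O(U')$ \emph{Jacobian} if it has the form $\sum_i\gamma_i(W)\,\partial W/\partial v_i$ for polynomial maps $\gamma_i$. The cohomology of $\cK_m$ over $U'$ in degree $2m$ is the space $J_m(\cP)$ of maps of degree $m$ modulo Jacobian maps.

\smallskip
\emph{Step 1: exactness.} Let $x\ne0$ be a point of $M$ with stabilizer $P$. The ideal $\cP$ contains a function that is nonzero at $x$. By the Chinese remainder theorem and averaging, $W\mapsto dW(x)$ maps $\cP$ onto $(T_x^*M)^P$, a space of dimension $\dim M^P$. By noetherianity, a single finite dimensional subspace $\cP_0\subset\cP$ has this property for all $x\ne0$.

The points with stabilizer $P$ lie in $M^P$. Hence the locus $dW(x)=0$ has codimension $n$ in $U'\times\cP_0$. So the Koszul complex for $\cP_0$ has cohomology only at its end.

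Write $\cP=\cP_0\oplus\cP'$, and filter $\cK_m$ by the degree in $\cP'$. The filtration is finite, and its quotients are obtained by applying $\Hom(\Sym^j\cP',-)$ to the complexes for $\cP_0$. So $\cK_m$ over $U'$ has cohomology only in degree $2m$, and $J_m(\cP)$ is filtered with quotients $\Hom(\Sym^j\cP',J_{m-j}(\cP_0))$. The \v Cech spectral sequence now proves (1). It also shows that a class in $H^{2m}(\cK_{m,U})$ is determined by its images in the spaces $J_m(\cP)$.

The same filtration exists for any subspace $\cP_1\supset\cP_0$, compatibly with restriction. So an element of $J_m(\cP)$ is zero if it restricts to zero for each finite dimensional $\cP_1$. For such $\cP_1$, the $\mathcal O(U')$-module $J_m(\cP_1)$ is finitely generated. By Krull's intersection theorem, it suffices for (2) to show that $F$ is Jacobian modulo $\fm_x^k$, for each closed point $x\in U'$ and each $k\geq1$.

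\smallskip
\emph{Step 2: reduction to a multilinear form.} Let $\fq=(\fm_x\cap R)^{k+1}$. It is comaximal with $\fy$, because $x\notin Y$. Put $\cQ=\cP\cap\fq$, and choose a complement $\cP_2$ of $\cQ$ in $\cP$; it is finite dimensional. Modulo $\fm_x^k$, the partial derivatives of $W$ depend only on its component in $\cP_2$. So the maps of degree $m$ with values in $S/\fm_x^k$, modulo Jacobian maps, form the space
\[
\bigoplus_j\Hom(\Sym^j\cQ,\bar J_{m-j}),\qquad
\bar J=\bigl(S/\fm_x^k\ot\Sym\cP_2^*\bigr)\big/(\partial W/\partial v_1,\dots,\partial W/\partial v_n).
\]

Suppose that the image of $F$ is nonzero, and take its nonzero component with the largest $j$. Let $X=hE$ with $h\in\fq\cap(\CC+\fy)$. Then $X$ acts as zero on $S/\fm_x^k$ and maps $\cP$ into $\cQ$. The part $\cP_2\to\cQ$ of this map lowers $j$, and the part $\cQ\to\cQ$ preserves it. Composing the top component with a suitable linear functional, we obtain a nonzero symmetric $j$-linear form $\phi$ on $\cQ$ such that
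\begin{equation}\tag{A}\label{A}
\sum_{i=1}^j\phi(W_1,\dots,hEW_i,\dots,W_j)=-\lambda h(0)\,\phi(W_1,\dots,W_j)
\end{equation}
for all these $h$. We can arrange $h(0)=1$, and $\lambda\neq0$, so $j\geq1$.

\smallskip
\emph{Step 3: locality.} Put $\mathfrak c=\fy\fq$. Fix $W_0\in\cQ$ and let $e=EW_0$. We claim that, for $1\le l\le j$,
\[
\phi(\underbrace{W_0,\dots,W_0}_{j-l},W_1,\dots,W_{l-1},\,be^l)=0
\qquad\text{for all } b\in\mathfrak c,\ W_i\in\cQ .
\]
For $l=1$, this is (\ref{A}) with $h=b$ and all arguments equal to $W_0$. Given the claim for $l<j$, apply (\ref{A}) with $h=be^l$ to $W_1,\dots,W_l$ and $j-l$ copies of $W_0$. The terms in which $hE$ acts on one of $W_1,\dots,W_l$ vanish by induction. The remaining terms give $j-l$ times the expression for $l+1$. This proves the claim.

Let $\mathfrak e\subset R$ be the ideal generated by all $(EW_0)^j$ with $W_0\in\cQ$. By the case $l=j$, the form $\phi$ vanishes when an argument lies in $\mathfrak c\mathfrak e$.

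Let $x'\neq0$ be a point outside $Gx$. Choose a homogeneous $u\in\cP$ with $u(x')\ne0$, and $b\in\fq$ equal to $1$ to second order at $x'$. Then $ub\in\cQ$, and $E(ub)$ is nonzero at $x'$. So the zeros of $\mathfrak e$ lie in $\{0\}\cup Gx$. Since $0\in Y$, we get $(\fy\fq)^r\subset\mathfrak c\mathfrak e$ for some $r$. Thus $\phi$ is a form on $\cQ/(\fy\fq)^r$.

\smallskip
\emph{Step 4: weights.} Choose $h\in\fq^r$ with $h\equiv1$ modulo $\fy^r$. As $\fy$ and $\fq$ are comaximal, there is an embedding
\[
\cQ/(\fy\fq)^r\ \hookrightarrow\ \cP/(\cP\cap\fy^r)\ \oplus\ R/\fq^r .
\]
The operator $hE$ acts as $E$ on the first summand and as zero on the second. It is therefore diagonalizable on $\cQ/(\fy\fq)^r$, with eigenvalues in $\{0,N,N+1,\dots\}$. Evaluate (\ref{A}) on eigenvectors at which $\phi$ is nonzero. We find that $-\lambda$ is a sum of such eigenvalues, which contradicts $0<|\lambda|<N$. This proves Theorem~\ref{vanishing}. \qed

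\end{document}
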